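\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\op}{\mathcal}
\newcommand{\Pois}{\mathsf{Pois}}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\hoLie}{\mathsf{hoLie}}
\newcommand{\Graphs}{\mathsf{Graphs}}
\newcommand{\Graor}{\mathsf{dGra}^{\mathrm{or}}_2}
\newcommand{\fHGC}{\mathrm{fHGC}_{1,n}}
\newcommand{\Tpoly}{T_{\mathrm{poly}}}
\newcommand{\Dpoly}{D_{\mathrm{poly}}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{The Shoikhet structure on hairy graphs via homological perturbation}
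\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Willwacher showed that the hairy graph complex, with a homotopy braces structure extending the Shoikhet $L_\infty$ structure, is a model for the Hochschild complex of the $n$-Poisson operad. We give an elementary proof over any field of characteristic zero. It rests on the perturbation lemma and on a contraction of multidifferential operators onto multivector fields that commutes with the insertion of linear functions. The argument uses no configuration space integrals, no oriented graph cohomology and no operadic twisting.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Pois_n$ be the operad of graded commutative algebras with a Poisson bracket of degree $1-n$. The product makes it a multiplicative operad, so it has a Hochschild complex $CH(\Pois_n)$, on which the braces operad acts. For $n\geq 4$ the homology of this complex is, as a Gerstenhaber algebra, the rational homology of the space of long knots in $\R^n$ modulo immersions \cite{ST,Moriya}. Turchin \cite{Turchin} showed that the underlying graded vector space is also computed by the hairy graph complex $\fHGC$.

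Turchin's comparison does not respect the standard Lie bracket of hairy graphs. Willwacher \cite{W} discovered that the necessary correction comes from deformation quantization. The Gerstenhaber bracket of multidifferential operators $\Dpoly$ transfers to an $L_\infty$ structure on multivector fields $\Tpoly$. This structure can be expressed in the operad $\Graor$ of directed acyclic graphs, and the resulting series is the Shoikhet Maurer--Cartan element $m_{trans}$ of \cite{W}.

A transferred structure is only defined up to isomorphism, so we treat all representatives at once. We call an $L_\infty$ structure $m$ with operations in $\Graor$ a \emph{Shoikhet structure} if the Hochschild--Kostant--Rosenberg (HKR) map extends, by acyclic graph formulas, to an $L_\infty$ morphism $(\Tpoly^{\geq1},m)\to\Dpoly^{\geq1}$ (Definition \ref{def:shoikhet}). Shoikhet's integrals \cite{Shoikhet} give an example over $\R$, and the obstruction theory of \cite{Wor} gives examples over $\Q$.

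Acyclic graphs also act on hairy graphs, by attaching hairs to vertices. Let $m^\mu$ be the structure on $\fHGC$ obtained by letting $m$ act and then twisting by the graph $\mu$ with one vertex and one hair. We give new proofs of the two main theorems of \cite{W}. In the statements, $\Graphs_n$ is Kontsevich's graphical model of $\Pois_n$.

\begin{thm}[{Willwacher \cite[Theorem 1.5]{W}}]\label{thm:main}
Let $m$ be any Shoikhet structure over a field of characteristic zero. Then $m^\mu$ is an $L_\infty$ structure on $\fHGC$ with the standard differential, and there are quasi-isomorphisms of $L_\infty$ algebras
\[
(\fHGC,m^\mu)\longrightarrow CH(\Graphs_n)\longleftarrow CH(\Pois_n).
\]
The linear part of the first is the hairy HKR map.
\end{thm}

\begin{thm}[{Willwacher \cite[Theorem 1.6]{W}}]\label{thm:braces}
The structure $m^\mu$ extends to a homotopy braces structure given by hair reconnection operations, and the zigzag above extends to a zigzag of quasi-isomorphisms of homotopy braces algebras. The same holds with ``Gerstenhaber'' in place of ``braces''.
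\end{thm}

The original proof first builds a universal homotopy braces or Gerstenhaber morphism. Over $\R$ this uses the integrals of \cite{Shoikhet,Wbr}. Over $\Q$ it uses homotopy transfer, which produces graphs with external legs, and then the cohomology of the oriented graph complexes \cite{Wor} to identify the $L_\infty$ part. The morphism is carried over to hairy graphs by colored operadic twisting, which in the rational case requires a solution of the Deligne conjecture compatible with twisting \cite{DW}.

We instead transfer the structure directly from $CH(\Graphs_n)$. There are three steps.
\begin{itemize}
\item We choose a contraction of $\Dpoly$ onto $\Tpoly$ that commutes with the insertion of linear functions. This forces all transferred operations into $\Graor$, and yields an explicit rational Shoikhet structure $\ell$.
\item The same contraction applies to graphs. We perturb it by $[\mu,-]$ and transfer. A short computation shows that the $L_\infty$ part of the result is exactly $\ell^\mu$.
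\item Any other Shoikhet structure is isomorphic to $\ell$. The isomorphism fixes $\mu$ and the differential, because an acyclic graph has a sink.
\end{itemize}
The results used without proof are the HKR theorem, the quasi-isomorphism $\Pois_n\to\Graphs_n$, and the standard perturbation and transfer formulas. The theorems of \cite{Shoikhet,Wor} serve only to say that the elements constructed there satisfy Definition \ref{def:shoikhet}.

From \cite{W} we take the action on hairy graphs, the splitting of the differential, and the observation that homotopy transfer produces acyclic graph formulas \cite[Lemma 4.3]{W}. Our contraction is modelled on Cartan's horizontal decomposition of a differential algebra with connection \cite{Cartan}; see \cite{AM} for the use of symmetrization in the noncommutative case. Other explicit HKR homotopies appear in \cite{DL}, which also works with insertions of coordinate functions, and in \cite{DESW}.

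\subsection*{Structure of the paper}
Section \ref{sec:notation} recalls the transfer formulas. Section \ref{sec:graphs} puts graphs and multidifferential operators into a common notation. The first step above is carried out in Section \ref{sec:defq} and the other two in Section \ref{sec:proofs}. Section \ref{sec:example} contains an example.

\section{Notation and homotopy transfer}\label{sec:notation}
The ground field $\K$ has characteristic zero. Differentials have degree $+1$, and signs follow the Koszul rule.

\subsection{Hochschild complexes and homotopy algebras}
A multiplicative dg operad $\op P$ has a Hochschild complex $CH(\op P)=\prod_{r\geq1}\op P(r)[-r]$. Its differential is the sum of the differential of $\op P$ and the Hochschild differential $d$. The braces operad $\Br$ acts through the cup product and the insertions $y\{y_1,\dots,y_k\}$, see \cite{GV}. The commutator of $y\{y_1\}$ is the Gerstenhaber bracket.

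An $L_\infty$ structure on $V$ will mean an action of $\hoLie_2=\Omega\op L$, where $\Omega$ is the cobar construction and $\op L$ is the shifted cocommutative cooperad. Thus the operations $\ell_k$ are graded symmetric of degree $3-2k$, and all Lie brackets are written in this convention. The components $F_k$ of a morphism have degree $2-2k$. We encode such families as power series
\[
F(x)=\sum_k\frac1{k!}F_k(x,\dots,x),
\]
where $x$ has degree $2$ and coefficients in an arbitrary nilpotent graded commutative algebra. The morphism equation is then $DF(x)\,\ell(x)=\ell'(F(x))$, with $DF$ the derivative of $F$.

We fix a dg cooperad $\op C\supset\op L$ with $\op C(0)=0$ and $\op C(1)=\K$, together with a map $\Omega\op C\to\Br$ that restricts on $\Omega\op L$ to the Gerstenhaber bracket. For homotopy braces algebras, $\op C$ is the bar construction of $\Br$. For homotopy Gerstenhaber algebras, $\op C$ is the Koszul dual of $\Pois_2$, and the map is whichever one was chosen to define the homotopy Gerstenhaber structure on Hochschild complexes.

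\subsection{Recollection: Perturbation and transfer}
A \emph{contraction} of a complex $(V,\partial)$ onto $(V',\partial')$ consists of chain maps $i\colon V'\to V$ and $p\colon V\to V'$ and a map $h\colon V\to V$ of degree $-1$, with
\[
pi=\id,\qquad \partial h+h\partial=ip-\id,\qquad hi=0,\quad ph=0,\quad h^2=0.
\]

\begin{thm}[{Perturbation lemma, see \cite[Theorem 2.3]{Berglund}}]\label{thm:pl}
Suppose that $\partial+t$ is a differential and that $ht$ is locally nilpotent. Then
\[
i'=\sum_{q\geq0}(ht)^qi,\qquad h'=\sum_{q\geq0}(ht)^qh,\qquad p'=p+pth'
\]
form a contraction of $(V,\partial+t)$ onto $(V',\partial'+pti')$.
\end{thm}

\begin{thm}[{Homotopy transfer \cite[Theorems 1.5 and 1.7]{Berglund}}]\label{thm:htt}
An $\Omega\op C$-structure on $V$ induces one on $V'$, and $i,p$ extend to $\infty$-morphisms $I,P$. Each operation, and each component of $I$ and $P$, is a universal finite linear combination of composites of $i,p,h$ and the operations of $V$. The formulas are compatible with restriction to sub-cooperads.
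\end{thm}

For a dg Lie algebra $V$, the morphism $I$ and the transferred operations $\ell_k$, $k\geq 2$, are determined order by order by
\begin{equation}\label{equ:transfer}
I(x)=ix+\tfrac12h[I(x),I(x)],\qquad \ell(x)=\tfrac12p[I(x),I(x)].
\end{equation}

\section{Graph complexes and graphical operations}\label{sec:graphs}

\subsection{Recollection: The operad $\Graphs_n$}
The space $\Graphs_n(r)$ consists of series of graphs with $r$ numbered external vertices and any number of unnumbered internal ones, such that every component contains an external vertex. Tadpoles, multiple edges and all valences are allowed. Internal vertices have degree $n$, edges have degree $1-n$, and reversing an edge gives the sign $(-1)^n$. The composition $\circ_j$ inserts a graph at the external vertex $j$ and reattaches the half-edges at $j$ in all ways.

Let $\mu\in\Graphs_n(1)$ be a single edge from the external vertex to an internal one. The differential of $\Graphs_n$ is $\delta=\delta_1+\delta_2$, where $\delta_1$ splits an internal vertex into two joined by an edge, in all ways, and
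\begin{equation}\label{equ:mu}
\delta_2=[\mu,-],\qquad \delta_1^2=0,\qquad \delta_1\mu+\tfrac12[\mu,\mu]=0.
\end{equation}

\begin{thm}[Kontsevich \cite{K2}, Lambrechts--Voli\'c \cite{LV}]\label{thm:KLV}
The operad map $\Pois_n\to\Graphs_n$ sending the product to two isolated external vertices, and the bracket to an edge between them, is a quasi-isomorphism.\footnote{For the present conventions on valences and tadpoles see \cite[Section 3]{Wgrt} and \cite[Section 9]{DR}. Up to regrading, both operads depend only on the parity of $n$.}
\end{thm}

The \emph{complexity} of a graph is the number of edges minus the number of internal vertices. It is non-negative, and it is additive under every operation in this paper. In each degree and complexity, $CH(\Graphs_n)$ is finite dimensional. We may therefore work with finite linear combinations of graphs and take the product over complexities at the end.

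Let $C\subset CH(\Graphs_n)$ be the normalized subcomplex, spanned by the graphs without isolated external vertices. Cosimplicial normalization and Theorem \ref{thm:KLV} give quasi-isomorphisms of braces algebras
\begin{equation}\label{equ:zigzag}
C\longrightarrow CH(\Graphs_n)\longleftarrow CH(\Pois_n).
\end{equation}

\subsection{Tensor fields and hairy graphs}
A \emph{species} $E$ assigns a graded vector space $E(S)$ to each finite set $S$, functorially in bijections. We call the elements of $S$ \emph{legs}. For two species put
\[
X\langle E\rangle=\bigoplus_{s\geq0}X(\{1,\dots,s\})\otimes_{\mathbb S_s}E(\{1,\dots,s\}).
\]

We need two choices of $E$. The space $\Pi(S)$ has as basis the ordered partitions $(B_1|\cdots|B_r)$ of $S$ into non-empty blocks, in degree $r$. Its differential $d$ splits a block in two, with the usual alternating signs. The space $\Lambda(S)$ is the top exterior power of $\K^S$, in degree $|S|$. They are related by the HKR map
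\[
i\colon\Lambda\to\Pi,\qquad a_1\wedge\dots\wedge a_s\mapsto\frac1{s!}\sum_{\sigma\in\mathbb S_s}\mathrm{sgn}(\sigma)\,(a_{\sigma(1)}|\cdots|a_{\sigma(s)}).
\]

We also need two choices of $X$. The first is the species of tensor fields $\sA(S)=\K[x_1,\dots,x_N]\otimes W^{\otimes S}$, where $W$ is spanned by the partial derivatives $\partial_1,\dots,\partial_N$. The second is the species of hairy graphs: for $S\neq\emptyset$, the space $\sH(S)\subset\Graphs_n(S)$ is spanned by the graphs whose external vertices are univalent, and $\sH(\emptyset)=0$. In this case legs are also called hairs. The four combinations are as follows.
\begin{center}
\medskip
\begin{tabular}{c|c|c}
$X$ & $X\langle\Lambda\rangle$ & $X\langle\Pi\rangle$\\ \hline
$\sA$ & $\Tpoly=\K[x_1,\dots,x_N,\xi_1,\dots,\xi_N]$ & $\Dpoly$\\
$\sH$ & $T:=\fHGC$ & $C$
\end{tabular}
\medskip
\end{center}
In the first row the $\xi_\alpha$ have degree $1$, and the legs in the block $B_j$ differentiate the $j$-th argument. So $\Dpoly$ is the normalized complex of multidifferential operators, including the functions. A superscript $\geq1$ will mean that the functions are omitted. In the second row the hairs in $B_j$ are joined to form the external vertex $j$. In both rows $d$ is the Hochschild differential.

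\subsection{Graphical operations}
Let $S_1,\dots,S_k$ be finite sets with disjoint union $S$. A \emph{pattern} is a map $\rho$ from a subset of $S$ to $\{1,\dots,k\}$ whose graph has no directed cycles or loops. Here the graph of $\rho$ has vertices $1,\dots,k$ and one edge $j\to\rho(a)$ for each $a\in S_j$ in the domain of $\rho$. Write $S_\rho$ for the set of legs outside the domain.

For $X=\sA$ or $\sH$, a pattern defines a map
\[
\rho\colon X(S_1)\otimes\dots\otimes X(S_k)\to X(S_\rho).
\]
For tensor fields, each leg $a$ in the domain differentiates the coefficient of input $\rho(a)$, and the coefficients are then multiplied. For graphs, we take the disjoint union and attach each such hair $a$ to an internal vertex of input $\rho(a)$, in all ways. Attaching creates no edges or internal vertices and hence no signs. By acyclicity, every component of the result still has a hair.

\begin{defi}
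Let $E_1,\dots,E_k,E\in\{\Lambda,\Pi\}$. A \emph{graphical operation} is a family of linear maps of a common degree
\[
\phi_\rho\colon E_1(S_1)\otimes\dots\otimes E_k(S_k)\to E(S_\rho),
\]
indexed by patterns and natural in bijections of the $S_j$. We also allow families defined only for non-empty $S_j$. It acts as
\[
\Phi=\sum_\rho\rho\otimes\phi_\rho\colon\ X\langle E_1\rangle\otimes\dots\otimes X\langle E_k\rangle\to X\langle E\rangle .
\]
\end{defi}

Maps of species are graphical. So is the cup product, which concatenates partitions. So are the braces: when $y$ is inserted at a block $B_j$, each leg in $B_j$ either is attached to $y$ or joins a block of $y$. This is the Leibniz rule in $\Dpoly$, and the definition of $\circ_j$ in $\Graphs_n$.

The space $\Graor(k)$ is spanned by the directed acyclic graphs on $\{1,\dots,k\}$, with edges of degree $-1$. Such a graph $\Gamma$ acts on $\Tpoly$ by applying $\sum_\alpha(\partial/\partial\xi_\alpha)_j(\partial/\partial x_\alpha)_{j'}$ for each edge $j\to j'$ and then multiplying. This operation is graphical, supported on the patterns with graph $\Gamma$. On $T$ it gives the action of \cite[Section 5]{W}. In particular, the Schouten bracket gives the standard bracket of hairy graphs.

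\begin{lemma}\label{lem:principle}
\begin{enumerate}
\item Composites of graphical operations are graphical, by a rule that is the same for $\sA$ and $\sH$.
\item A graphical operation is determined by its action for $X=\sA$ and all $N$. Hence an identity between composites of graphical operations that holds for tensor fields also holds for hairy graphs.
\item For $X=\sH$, the map $\delta_1$ is a derivation of every graphical operation.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Substitute a pattern $\rho'$ into input $j$ of $\rho$. The result is the sum over all ways of redirecting the legs aimed at $j$ to inputs of $\rho'$. For $\sA$ this is the Leibniz rule. For $\sH$ it holds because the internal vertices of the output of $\rho'$ are those of its inputs. The new patterns are acyclic, since a directed cycle would either lie in $\rho'$ or project to a closed directed path in $\rho$.

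(2) Fix $\rho$, take one coordinate $x_a$ for each leg $a\in S$, and set
\[
t_j=\prod_{\rho(a)=j}x_a\ \otimes\ \bigotimes_{a\in S_j}\partial_a\ \in\sA(S_j).
\]
At $x=0$, every pattern other than $\rho$ vanishes on $(t_1,\dots,t_k)$. So the value of $\Phi(t_1\otimes e_1,\dots,t_k\otimes e_k)$ at $x=0$ is $\bigotimes_{a\in S_\rho}\partial_a\otimes\phi_\rho(e_1,\dots,e_k)$. This determines $\phi_\rho$, since the $\partial_a$ are linearly independent.

(3) Attaching a hair to a vertex and then splitting that vertex is the same as splitting first and attaching the hair to either of the two new vertices.
\end{proof}

For example, the HKR map commutes with Lie derivatives along vector fields. Identifying $\mu\in T$ with $i\mu\in C$, we deduce that
\begin{equation}\label{equ:lie}
[\mu,ix]=i[\mu,x]\qquad\text{for }x\in T.
\end{equation}
We write $\delta_2=[\mu,-]$ on $T$ as well. Then $\delta=\delta_1+\delta_2$ is the standard differential of the hairy graph complex.

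Graphical operations with $E_1=\dots=E_k=E=\Lambda$ have a simple form. Fix $\mathbf s=(|S_1|,\dots,|S_k|)$. Patterns with the same graph $\Gamma$ differ by permutations of the $S_j$, and all spaces $\Lambda(S)$ are one-dimensional. Naturality thus leaves at most one parameter for each $\Gamma$. It leaves none if $\Gamma$ has a double edge, because exchanging the two legs fixes the pattern and changes the sign of an input. On inputs with $\mathbf s$ legs we therefore have a unique expression
\begin{equation}\label{equ:weights}
\Phi=\sum_\Gamma c_\Gamma(\mathbf s)\,\Gamma,\qquad c_\Gamma(\mathbf s)\in\K.
\end{equation}
The sum is over acyclic graphs without double edges in which vertex $j$ has at most $s_j$ outgoing edges. In \cite{W} the dependence on $\mathbf s$ is recorded by external legs. The operation lies in $\Graor(k)$ precisely when the weights do not depend on $\mathbf s$.

\subsection{Hair reconnection operations}
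A \emph{hair reconnection operation} of degree $e$ on $T$ is a map
\begin{equation}\label{equ:reconnect}
(y_1,\dots,y_k)\mapsto\sum_{q\geq0}\Phi_q(\underbrace{\mu,\dots,\mu}_{q},y_1,\dots,y_k),
\end{equation}
where $\Phi_q\colon T^{\otimes(q+k)}\to T$ is graphical of degree $e-2q$. These are the operations by which the twisted graph operad of \cite[Proposition 5.1]{W} acts. Raising $q$ by one lowers the number of hairs of the output by one, so the sum is finite on given inputs. By Lemma \ref{lem:principle} and \eqref{equ:mu}, these operations are closed under composition and under the commutator with $\delta$. They form a dg suboperad $\op R$ of the endomorphism operad of $(T,\delta)$.

Let $m=(m_2,m_3,\dots)$ be an $L_\infty$ structure with $m_k\in\Graor(k)$. By Lemma \ref{lem:principle}, $\delta_1+m$ is an $L_\infty$ structure on $T$. Its twist by $\mu$ is the series
\[
m^\mu(x)=\delta_1(\mu+x)+m(\mu+x).
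\]

\section{Deformation quantization}\label{sec:defq}

\subsection{A contraction compatible with linear functions}
On $\Dpoly$, let $\iota_\alpha$ be the Gerstenhaber bracket with the coordinate $x_\alpha$, with the sign fixed by $\iota_\alpha\partial_\alpha=1$. It is the alternating sum of the insertions of $x_\alpha$ into the slots of an operator. In each term of $y\{y_1,\dots,y_k\}$, every slot belongs to exactly one of $y,y_1,\dots,y_k$. Hence $\iota_\alpha$ is a derivation of the braces. It kills the commutative product, so it also anticommutes with $d$ and is a derivation of the cup product. On $\Tpoly$ we put $\iota_\alpha=\partial/\partial\xi_\alpha$. The formula for $i$ gives $\iota_\alpha i=i\iota_\alpha$.

\begin{lemma}\label{lem:contraction}
The HKR map is part of a contraction $(i,p,h)$ of the species $\Pi$ onto $\Lambda$, defined over $\Q$, such that $\iota_\alpha p=p\iota_\alpha$ and $\iota_\alpha h=-h\iota_\alpha$ on $\Dpoly$.
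\end{lemma}
\begin{proof}
We work over $\Q$. Let $\Pi_W\subset\Dpoly$ and $\Lambda_W\subset\Tpoly$ be the parts with constant coefficients. Since every slot carries a derivative, $\iota_\alpha$ acts only on the second factor of $\Dpoly=\Q[x]\otimes\Pi_W$, as does $d$. The dg algebra $\Pi_W$ is generated in degree $1$, so the derivations $\iota_\alpha$ of degree $-1$ anticommute. Consider the subcomplex $Y_W=\bigcap_\alpha\ker\iota_\alpha$ of $\Pi_W$ and the chain map
\[
\psi\colon\Lambda_W\otimes Y_W\to\Pi_W,\qquad \omega\otimes y\mapsto i(\omega)\cup y .
\]
It intertwines $\iota_\alpha\otimes\id$ with $\iota_\alpha$. We claim that it is bijective.

The kernel of $\psi$ is stable under all $\iota_\alpha\otimes\id$. If it were non-zero, it would thus contain an element $1\otimes y\neq0$, but $\psi(1\otimes y)=y$.

For surjectivity, given $\mathbf a=(\alpha_1<\dots<\alpha_q)$ write $\xi_{\mathbf a}=\xi_{\alpha_1}\cdots\xi_{\alpha_q}$ and $\iota_{\mathbf a}=\iota_{\alpha_q}\cdots\iota_{\alpha_1}$. Suppose that $z\in\Pi_W$ is killed by all products of $q+1$ of the $\iota_\alpha$, which is automatic for $q=N$. Then $\iota_{\mathbf a}z\in Y_W$ whenever $|\mathbf a|=q$, and
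\[
z-\sum_{|\mathbf a|=q}\psi(\xi_{\mathbf a}\otimes\iota_{\mathbf a}z)
\]
is killed by all products of $q$ of them. Continuing down to $q=0$ shows that $z$ lies in the image.

The space $Y_W$ is the kernel of the map $\sum_\alpha\partial_\alpha\otimes\iota_\alpha\colon\Pi_W\to W\otimes\Pi_W$, which is natural in $W$. Natural maps of Schur functors are the same as maps of species, by restriction to multilinear parts. So $Y_W$ comes from a subspecies $Y\subset\Pi$, with $Y(\emptyset)=\Q$.

The HKR theorem \cite[Section 4.6.1]{K1} says that $i\colon\Lambda_W\to\Pi_W$ is a quasi-isomorphism. Under $\psi$ this map is the inclusion of the direct summand $\Lambda_W\otimes Y(\emptyset)$. Hence $Y(S)$ is acyclic for $S\neq\emptyset$. On such $Y(S)$ put $\kappa=-d^*(dd^*+d^*d)^{-1}$, where $d^*$ is the adjoint of $d|_{Y(S)}$ for the inner product that makes the ordered partitions orthonormal. Then $\kappa$ is equivariant, $d\kappa+\kappa d=-\id$ and $\kappa^2=0$. Put $\kappa=0$ on $Y(\emptyset)$, and let $\epsilon\colon Y_W\to\Q$ be the projection. The maps
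\[
p=(\id\otimes\epsilon)\,\psi^{-1},\qquad h=\psi\,(\id\otimes\kappa)\,\psi^{-1}
\]
complete $i$ to a contraction. They are natural in $W$, so they are maps of species. They act on the second tensor factor while $\iota_\alpha$ acts on the first, which gives the stated relations.
\end{proof}

We fix this contraction for the rest of the paper.

\begin{prop}\label{prop:constant}
Every operation $\Phi\colon\Tpoly^{\otimes k}\to\Tpoly$ composed of $i,p,h$ and operations of $\Br$ lies in $\Graor(k)$.
\end{prop}
\begin{proof}
The operation is graphical, so it has the form \eqref{equ:weights}. Each $\iota_\alpha$ is a derivation of all its constituents, hence of $\Phi$. It is also a derivation of the action of each graph $\Gamma$.

Take multivector fields $\gamma_1,\dots,\gamma_k$ of degrees $\mathbf s$, and adjoin new variables $x_0,\xi_0$. For $\Psi=\Phi$, and for $\Psi=\Gamma$ of the same degree, the derivation property gives
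\[
\iota_0\Psi(\gamma_1,\dots,\xi_0\gamma_j,\dots,\gamma_k)=\pm\Psi(\gamma_1,\dots,\gamma_k),
\]
with the same Koszul sign in all cases. The inputs on the left have degrees $\mathbf s+\mathbf e_j$, where $\mathbf e_j$ is the $j$-th unit vector. It follows that $\Phi=\sum_\Gamma c_\Gamma(\mathbf s+\mathbf e_j)\,\Gamma$ also holds on inputs of degrees $\mathbf s$. By uniqueness, $c_\Gamma(\mathbf s+\mathbf e_j)=c_\Gamma(\mathbf s)$ whenever the right-hand side is defined. So the weights are constant.
\end{proof}

\subsection{Shoikhet structures}
\begin{defi}\label{def:shoikhet}
A \emph{Shoikhet structure} is an $L_\infty$ structure $m=(m_2,m_3,\dots)$ with $m_k\in\Graor(k)$ for which there are graphical operations $U_1=i,U_2,U_3,\dots$ forming an $L_\infty$ morphism $U\colon(\Tpoly^{\geq1},m)\to\Dpoly^{\geq1}$ in every dimension $N$.
\end{defi}

Then $m_2$ is the Schouten bracket, and $m_3+m_4+\cdots$ is a Maurer--Cartan element of the full oriented graph complex. In the language of \cite{W}, the pair $(m,U)$ is an oriented stable formality morphism; see also Remark \ref{rem:normalized}. The element $m_{trans}$ comes with such a $U$ by its construction \cite[Theorem 3.3]{Shoikhet}, and so does every gauge equivalent element.

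Theorem \ref{thm:htt}, Lemma \ref{lem:principle} and Proposition \ref{prop:constant} give the following existence statement directly.

\begin{cor}\label{cor:ell}
Transfer along $(i,p,h)$ defines an operad map $\Omega\op C\to\Graor$. Its $L_\infty$ part $\ell$, given by \eqref{equ:transfer}, is a Shoikhet structure over $\Q$, with $U=I$. \qed
\end{cor}

Shoikhet's representative consists of connected graphs. We neither claim nor need this for $\ell$, since the proofs below apply to every representative.

\section{Transfer to hairy graphs, and proof of the main theorems}\label{sec:proofs}
The main theorems follow from two propositions. The first treats the structure $\ell$, and the second changes the representative.

\begin{prop}\label{prop:transfer}
The complex $(T,\delta)$ carries an $\Omega\op C$-structure with operations in $\op R$ and with $L_\infty$ part $\ell^\mu$, such that $i\colon T\to C$ extends to an $\infty$-quasi-isomorphism of $\Omega\op C$-algebras.
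\end{prop}

\begin{prop}\label{prop:change}
For every Shoikhet structure $m$, the series $m^\mu$ has constant term zero and linear term $\delta$. There is an $L_\infty$ isomorphism $G\colon(T,m^\mu)\to(T,\ell^\mu)$ with $G_1=\id$ and all components in $\op R$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:braces}]
For $m=\ell$, combine Proposition \ref{prop:transfer} with \eqref{equ:zigzag}.

For general $m$, view the components of $G$ as an equivariant map $\op L\to\op R$. Extend it to $\op C$ by zero on an equivariant graded complement of $\op L$. Since $G_1=\id$, this defines an automorphism $\hat G$ of the cofree $\op C$-coalgebra on $T$, which restricts to $G$ on the cofree $\op L$-coalgebra. Pull back the codifferential of Proposition \ref{prop:transfer} along $\hat G$. We obtain an $\Omega\op C$-structure on $(T,\delta)$ with $L_\infty$ part $m^\mu$, and $\hat G$ is an $\infty$-isomorphism from it to the old structure.

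The morphism equation expresses each new operation through old operations, new operations of lower arity, components of $\hat G$, and their commutators with $\delta$. By induction on the arity, the new operations lie in $\op R$. Composing $\hat G$ with the zigzag for $\ell$ proves Theorem \ref{thm:braces}, and restricting to $\op L$ proves Theorem \ref{thm:main}.
\end{proof}

\subsection{Perturbing the contraction}
\begin{proof}[Proof of Proposition \ref{prop:transfer}]
The maps of species $i,p,h$ commute with $\delta_1$ in the graded sense, so they contract $(C,d+\delta_1)$ onto $(T,\delta_1)$. We perturb by $\delta_2$. The map $h\delta_2$ lowers the number of external vertices, so Theorem \ref{thm:pl} applies. By \eqref{equ:lie} we have $h\delta_2i=hi\delta_2=0$ and $p\delta_2i=\delta_2$. The result is therefore a contraction $(i,p',h')$ of $(C,d+\delta)$ onto $(T,\delta)$, with $i$ unchanged and
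\[
h'=\sum_{q\geq0}(h\delta_2)^qh,\qquad p'=p+p\delta_2h'.
\]

Transfer the $\Omega\op C$-structure of $C$ along this contraction. Then $i$ extends to an $\infty$-quasi-isomorphism. In a transferred operation, collect the finitely many terms containing $q$ copies of $\delta_2=[i\mu,-]$. Their sum is $\Phi_q(\mu,\dots,\mu,-,\dots,-)$, where $\Phi_q$ is a linear combination of composites of $i,p,h$ and operations of $\Br$. So the operation has the form \eqref{equ:reconnect}, and Proposition \ref{prop:constant} even gives $\Phi_q\in\Graor$.

It remains to identify the $L_\infty$ part. By Lemma \ref{lem:principle}, the action of $\ell$ on $T$ is computed by \eqref{equ:transfer} with the unperturbed maps $i,p,h$. Since $h[\mu,\mu]=h\delta_2i\mu=0$, the recursion gives $I(\mu)=\mu$. Put $J(x)=I(\mu+x)-\mu$. This is a finite sum in each order of $x$, because each additional $\mu$ lowers the number of external vertices by one. Substituting into \eqref{equ:transfer} gives
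\[
J=ix+h\delta_2J+\tfrac12h[J,J].
\]
Inverting $\id-h\delta_2$ and using $h\delta_2i=0$, we find
\[
J=ix+\tfrac12h'[J,J].
\]
Consequently, by \eqref{equ:mu},
\begin{align*}
\ell^\mu(x)&=\delta_1(\mu+x)+\tfrac12p[\mu+J,\mu+J]\\
&=\delta_1x+p\delta_2J+\tfrac12p[J,J]\\
&=\delta x+\tfrac12p'[J,J].
\end{align*}
These are the equations \eqref{equ:transfer} for the contraction $(i,p',h')$. So $\ell^\mu$ is the transferred $L_\infty$ structure.
\end{proof}

\subsection{Changing the representative}
\begin{proof}[Proof of Proposition \ref{prop:change}]
Let $U$ be as in Definition \ref{def:shoikhet}, and let $P\colon\Dpoly\to(\Tpoly,\ell)$ be the $L_\infty$ morphism of Theorem \ref{thm:htt}. The composite $F=P\circ U$ is a graphical $L_\infty$ morphism from $m$ to $\ell$, with $F_1=pi=\id$. By Lemma \ref{lem:principle} it is also an $L_\infty$ morphism $(T,\delta_1+m)\to(T,\delta_1+\ell)$. We claim that
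\begin{equation}\label{equ:sink}
F_{k+1}(\mu,\dots,\mu,y)=0\qquad\text{for all }k\geq1\text{ and }y\in T.
\end{equation}
Indeed, $F_{k+1}$ has degree $-2k$, so the graphs in its expansion \eqref{equ:weights} have $2k$ edges. Each of the $k$ vertices carrying $\mu$ has at most one outgoing edge. The vertex carrying $y$ has at most $k$, as there are no double edges. All these bounds must then be attained, so every vertex has an outgoing edge. This is impossible in an acyclic graph.

Put $G(x)=F(\mu+x)-\mu$. By \eqref{equ:sink}, including the case $y=\mu$, this series has no constant term and has linear term $x$. Its components lie in $\op R$. The morphism equation for $F$, evaluated at $\mu+x$, reads
\[
DG(x)\,m^\mu(x)=\ell^\mu(G(x)).
\]
By Proposition \ref{prop:transfer}, the right-hand side is $\delta x$ up to terms of order at least two. Comparing orders zero and one shows the same for $m^\mu(x)$. The equation then says that $G$ is the required isomorphism.
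\end{proof}

\begin{rem}\label{rem:normalized}
In \cite{W} the morphism $U$ may take values in non-normalized multidifferential operators. The proof covers this case too. Allow empty blocks in the definition of $\Pi$. The resulting complex is the direct sum of $\Pi$ and an acyclic complex of species, so $(i,p,h)$ extends to it. The normalized operators form a subalgebra that contains the image of $i$ and is stable under $h$, so $\ell$ is unchanged. Now use the morphism $P$ of the extended contraction to define $F$.
\end{rem}

\section{The operations on homology, and an example}\label{sec:example}
By the proof of Proposition \ref{prop:transfer}, the cup product and the Gerstenhaber bracket of two hairy graph cocycles $y,z$ are represented by the finite sums
\[
\sum_{q\geq0}p(\delta_2h)^q(iy\cup iz)\qquad\text{and}\qquad\sum_{q\geq0}p(\delta_2h)^q[iy,iz].
\]
Since $G_1=\id$, these formulas hold on homology for every Shoikhet structure.

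As a check, we recover the fact from \cite[Section 7]{W} that this bracket differs from the standard one. Let $n$ be odd, and let $L\in T$ be a single edge with two free ends. The standard bracket of $L$ with itself vanishes, because $L$ has no internal vertices. On the other hand, $iL$ is up to sign the image of the Poisson bracket $\pi\in\Pois_n(2)$. By the Jacobi identity,
\[
[\pi,\pi](a,b,c)=\pm2\big(\pi(\pi(a,b),c)-\pi(a,\pi(b,c))\big)=\pm2\,\pi(\pi(a,c),b)\neq0 .
\]
This cocycle is not exact, since $\Pois_n(2)$ has no non-zero element involving two brackets. Theorem \ref{thm:main} now shows that the Schouten bracket alone is not a Shoikhet structure. This is the obstruction to formality by acyclic graphs found in \cite{Shoikhet}.

\begin{thebibliography}{99}
\bibitem{AM} A. Alekseev and E. Meinrenken, \emph{Lie theory and the Chern--Weil homomorphism}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).
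\bibitem{Berglund} A. Berglund, \emph{Homological perturbation theory for algebras over operads}, Algebr. Geom. Topol. 14 (2014). Numbering as in arXiv:0909.3485.
\bibitem{Cartan} H. Cartan, \emph{Notions d'alg\`ebre diff\'erentielle; application aux groupes de Lie et aux vari\'et\'es o\`u op\`ere un groupe de Lie}, Colloque de topologie (espaces fibr\'es), Bruxelles, 1950.
\bibitem{DL} M. De Wilde and P. B. A. Lecomte, \emph{An homotopy formula for the Hochschild cohomology}, Compositio Math. 96 (1995), 99--109.
\bibitem{DESW} M. Dippell, C. Esposito, J. Schnitzer and S. Waldmann, \emph{Global homotopies for differential Hochschild cohomologies}, arXiv:2410.15903.
\bibitem{DR} V. Dolgushev and C. Rogers, \emph{Notes on algebraic operads, graph complexes, and Willwacher's construction}, Contemp. Math. 583 (2012), arXiv:1202.2937.
\bibitem{DW} V. Dolgushev and T. Willwacher, \emph{Operadic twisting -- with an application to Deligne's conjecture}, J. Pure Appl. Algebra 219 (2015), arXiv:1207.2180.
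\bibitem{GV} M. Gerstenhaber and A. Voronov, \emph{Homotopy $G$-algebras and moduli space operad}, Int. Math. Res. Notices (1995).
\bibitem{K2} M. Kontsevich, \emph{Operads and motives in deformation quantization}, Lett. Math. Phys. 48 (1999).
\bibitem{K1} M. Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. 66 (2003).
\bibitem{LV} P. Lambrechts and I. Voli\'c, \emph{Formality of the little $N$-disks operad}, Mem. Amer. Math. Soc. 230 (2014).
\bibitem{Moriya} S. Moriya, \emph{Multiplicative formality of operads and Sinha's spectral sequence for long knots}, Kyoto J. Math. 55 (2015).
\bibitem{Shoikhet} B. Shoikhet, \emph{An $L_\infty$ algebra structure on polyvector fields}, Selecta Math. 24 (2018), arXiv:0805.3363.
\bibitem{ST} P. A. Songhafouo Tsopm\'en\'e, \emph{Formality of Sinha's cosimplicial model for long knots spaces and the Gerstenhaber algebra structure of homology}, Algebr. Geom. Topol. 13 (2013).
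\bibitem{Turchin} V. Turchin, \emph{Hodge-type decomposition in the homology of long knots}, J. Topol. 3 (2010).
\bibitem{W} T. Willwacher, \emph{Deformation quantization and the Gerstenhaber structure on the homology of knot spaces}, arXiv:1506.07078.
\bibitem{Wgrt} T. Willwacher, \emph{M. Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. 200 (2015), arXiv:1009.1654.
\bibitem{Wor} T. Willwacher, \emph{The oriented graph complexes}, Comm. Math. Phys. 334 (2015), arXiv:1308.4006.
\bibitem{Wbr} T. Willwacher, \emph{The homotopy braces formality morphism}, Duke Math. J. 165 (2016), arXiv:1109.3520.
\end{thebibliography}

\end{document}
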